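# A projection proof of the oracle property of the Smoothed Adaptive Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract:** Meier and Bühlmann showed that, for a time-course of linear models, the Smoothed Adaptive Lasso selects the correct variables and is asymptotically normal at the rate of local least squares. We give a short, self-contained proof of their theorem. The estimator is compared with two vectors: its own least squares refit on the active variables, and the oracle least squares estimator. The first comparison gives the exact zeros and the second gives the limiting distribution. Both use only Pythagoras' theorem and the triangle inequality, so that no epi-convergence, optimality conditions or preliminary convergence rate are required. The proof also shows that the active set need not be locally constant in time, and that only the active block of the limiting Gram matrix has to be invertible.

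## 1. Introduction

The Adaptive Lasso [14] modifies the Lasso [7] by weighting the penalty with an initial estimator. It has the oracle property [1]: asymptotically, it finds the active variables and estimates their coefficients as if they had been known. For time-course data, Meier and Bühlmann [5] apply it to a kernel average of the responses. Their main theorem [5, Theorem 3.1] is that the oracle property then holds at the faster rate $\sqrt{nNh}$, where $n$ is the sample size, $N$ the number of time-points and $h$ the bandwidth.

The proof in [5] rescales the model and then refers to [14] for both conclusions. There, the limit of a localized criterion is computed, and epi-convergence results [2, 4] carry it over to the minimizers. A further argument with the Karush–Kuhn–Tucker (KKT) conditions gives the exact zeros. A general version of the epi-convergence approach is developed in [6]. More elementary routes are known as well. One can establish a convergence rate, use it to locate the zeros, and then solve the stationarity equations [1]. One can construct a candidate solution and verify the KKT conditions for it [12, 11, 3, 13]. Or one can eliminate the active block from the KKT conditions of an arbitrary solution [10, Lemmas 6.1 and 6.2].

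We work with values of the criterion only. Replace each inactive column of the design by its regression on the active columns. If the inactive variables are penalized heavily enough, this strictly improves every coefficient vector with finite penalty which uses one of them. Hence a minimizer uses none.

The closest earlier work is by Tropp. In [8], he treats noiseless Basis Pursuit by applying the pseudo-inverse of the active columns to a competing representation. Our first comparison is that idea with a residual sum of squares added. The resulting condition is a weighted form of the one in [9, Lemma 6], which is derived there by perturbing a restricted minimizer described through subgradients. Our second comparison is the familiar basic inequality (cf. [10]), centered at the oracle estimator. What we contribute is the direct derivation, and the observation that these two comparisons suffice for the whole theorem.

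Section 2 defines the estimator and states a finite sample result, followed by the oracle property. Section 3 compares the argument with earlier ones. The regularity conditions and the proofs are collected in the Appendix.

## 2. Smoothed Adaptive Lasso

### *2.1. Definition*

At the time-points $t_s$ we observe

$$y(t_s)=X\beta(t_s)+\varepsilon(t_s),$$

where $X$ is a deterministic $n\times p$ matrix with columns $x_1,\ldots,x_p$. The errors $\varepsilon_i(t_s)$ are i.i.d. over $i$ and $s$, from a fixed distribution with mean zero and variance $\sigma^2<\infty$. Let $t_0$ be the time-point of interest, $\beta=\beta(t_0)$ and $\mathcal A=\{j:\beta_j\neq0\}$. For a kernel $K$ and a bandwidth $h>0$, put

$$w_s=\frac{K((t_s-t_0)/h)}{\sum_k K((t_k-t_0)/h)},\qquad \tilde y=\sum_s w_s\,y(t_s).$$

Given $\lambda_n>0$ and an initial estimator $\hat\beta_{init}$, the Smoothed Adaptive Lasso $\hat\beta$ is a minimizer of

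$$Q(v)=\|\tilde y-Xv\|_2^2+J(v),\qquad J(v)=\lambda_n\sum_{j=1}^p\hat\tau_j|v_j|,\qquad \hat\tau_j=\frac1{|\hat\beta_{init,j}|}. \tag{2.1}$$

We use the conventions $1/0=\infty$ and $\infty\cdot0=0$. A minimizer exists because $Q$ is continuous and coercive on the subspace where it is finite. If there are several, any measurable choice may be taken. We write $\hat{\mathcal A}_n=\{j:\hat\beta_j\ne0\}$. The initial estimator may depend on the data in an arbitrary way.

### *2.2. Finite Sample Result*

Suppose that the matrix $X_{\mathcal A}$ of active columns has full column rank. For $z\in\mathbb R^n$, let $Lz\in\mathbb R^p$ be the coefficient vector from regressing $z$ on these columns:

$$(Lz)_{\mathcal A}=(X_{\mathcal A}^TX_{\mathcal A})^{-1}X_{\mathcal A}^Tz,\qquad (Lz)_{\mathcal A^c}=0.$$

Then $P=XL$ is the orthogonal projection onto their span. The oracle local least squares estimator and its residual are

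$$b=L\tilde y,\qquad R=\tilde y-Xb=(I-P)\tilde y.$$

**Proposition 2.1.** *Suppose that $X_{\mathcal A}$ has full column rank, that $\hat\tau_j<\infty$ for $j\in\mathcal A$, and that*

$$\lambda_n\hat\tau_j>J(Lx_j)+2|x_j^TR|\quad\text{for all } j\notin\mathcal A. \tag{2.2}$$

*Then every minimizer $\hat\beta$ of (2.1) vanishes outside $\mathcal A$ and satisfies*

$$\|X(\hat\beta-b)\|_2^2\le J(\hat\beta-b). \tag{2.3}$$

See Appendix A.2 for the proof. The left side of (2.2) is the penalty for one unit of the column $x_j$. The right side is the penalty for its substitute $Px_j$, plus a bound on the fit which is lost by substituting.

### *2.3. Oracle Property*

Now let $n\to\infty$ with $p$ fixed, $N=N_n$ and $h=h_n$.

**Theorem 2.1.** *Let conditions (RC1), (RC2) and (RC4) of Appendix A.1 hold, and let $X^TX/n\to C$ with $C_{\mathcal{AA}}$ positive definite. Suppose that $\hat\beta_{init}-\beta=O_P(a_n^{-1})$ with $a_n\to\infty$, and that*

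$$\lambda_n\sqrt{Nh/n}\to0,\qquad \lambda_na_n\sqrt{Nh/n}\to\infty,\qquad h=o\big((nN)^{-1/5}\big),\qquad Nh\to\infty.$$

*Then $\mathbb P(\hat{\mathcal A}_n=\mathcal A)\to1$ and*

$$\sqrt{nNh}\,(\hat\beta_{\mathcal A}-\beta_{\mathcal A})\xrightarrow{d}\mathcal N\big(0,\sigma_*^2(C_{\mathcal{AA}})^{-1}\big),\qquad \sigma_*^2=\sigma^2\int K^2(x)\,dx.$$

*Moreover, $\|\hat\beta-b\|_2=O_P(\lambda_n/n)$.*

The proof is in Appendix A.2. This contains [5, Theorem 3.1], which assumes in addition that the whole matrix $C$ is positive definite and that the inactive coefficients vanish in a neighbourhood of $t_0$ (condition (RC3) there).

## 3. Discussion

The only limit taken in distribution is that of the linear statistic $X^T(\tilde y-X\beta)$, which is already needed to analyze $b$. The penalty is handled by the two comparisons in Proposition 2.1.

In contrast to [5, 14], there is no limiting optimization problem, and so no theorem on the convergence of minimizers. In contrast to [1], the zeros are found before anything is known about the estimation error. The KKT-based proofs [3, 10, 11, 12, 13] and the argument of [9] start from a subgradient description of a minimizer, which we do not use. We also have no candidate solution to construct, no signs to match and no uniqueness to establish. Finally, centering at $\beta$ instead of the smoothed parameter $\sum_sw_s\beta(t_s)$ makes the smoothing bias a negligible part of the noise, which is why (RC3) can be dropped.

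The bias and variance calculations for the kernel average are the standard ones, as in [5], and are repeated below in full. The only outside results used are Lindeberg's central limit theorem, the Cramér–Wold device and Slutsky's lemma.

## Appendix A: Proofs

### *A.1. Regularity Conditions*

We keep the numbering of [5].

(RC1) **Smoothness.** Each function $\beta_j(\cdot)$ is twice continuously differentiable, and $|\beta_j''|\le M$ for a constant $M$.

(RC2) **Grid.** The time-points are $t_s=t_0+s/N$ for the integers $|s|\le\lfloor N/2\rfloor$.

(RC4) **Kernel.** $K$ is nonnegative, symmetric and Riemann integrable (hence bounded). It vanishes outside $[-1,1]$, and $\int K(x)\,dx=1$.

**Remark A.1.** *Riemann integrability is implicit in [5], where the variance is computed by Riemann sums. Some condition of this kind is unavoidable. On $[-1,1]$, let $K(x)=1-|x|$ for rational $x$ and $K(x)=1/2$ otherwise. If $Nh$ is an integer, the estimator is the one for the triangular kernel. Its variance factor is $2/3$, whereas the Lebesgue integral of $K^2$ is $1/2$.*

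### *A.2. Proofs*

**Proof of Proposition 2.1**

We first compare $\hat\beta$ with its refit

$$\bar\beta=LX\hat\beta=\sum_{j=1}^p\hat\beta_j\,Lx_j .$$

Both have finite penalty, since $Q(\hat\beta)\le Q(0)<\infty$ and $\bar\beta$ vanishes outside $\mathcal A$. For $j\in\mathcal A$, the vector $Lx_j$ is the $j$th unit vector, so $J(Lx_j)=\lambda_n\hat\tau_j$. The triangle inequality therefore gives

$$J(\hat\beta)-J(\bar\beta)\ge\sum_{j\notin\mathcal A}|\hat\beta_j|\,\big(\lambda_n\hat\tau_j-J(Lx_j)\big).$$

Since $X\bar\beta=PX\hat\beta$, the residuals $\tilde y-X\hat\beta$ and $\tilde y-X\bar\beta$ have the same image under $P$. Their images under $I-P$ are $R-d$ and $R$, where $d=(I-P)X\hat\beta$. By Pythagoras' theorem and $X_{\mathcal A}^TR=0$,

$$\|\tilde y-X\hat\beta\|_2^2-\|\tilde y-X\bar\beta\|_2^2=\|R-d\|_2^2-\|R\|_2^2\ge-2R^Td=-2\sum_{j\notin\mathcal A}\hat\beta_j\,x_j^TR.$$

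Adding the two inequalities,

$$0\ge Q(\hat\beta)-Q(\bar\beta)\ge\sum_{j\notin\mathcal A}|\hat\beta_j|\,\big(\lambda_n\hat\tau_j-J(Lx_j)-2|x_j^TR|\big).$$

Every bracket is positive by (2.2), so $\hat\beta_j=0$ for all $j\notin\mathcal A$.

We now compare $\hat\beta$ with $b$. By what we have just shown, $X(\hat\beta-b)$ is orthogonal to $R$. Pythagoras' theorem, $Q(\hat\beta)\le Q(b)$ and the triangle inequality give

$$\|X(\hat\beta-b)\|_2^2=\|\tilde y-X\hat\beta\|_2^2-\|\tilde y-Xb\|_2^2\le J(b)-J(\hat\beta)\le J(\hat\beta-b).$$

□

**Proof of Theorem 2.1**

Put $G=X^TX/n$, $m=Nh$ and $\delta_n=\sqrt{n/m}$. The assumptions on $\lambda_n$ say that $\lambda_n/\delta_n\to0$ and $\lambda_na_n/\delta_n\to\infty$. Take $n$ large enough that $h\le1/2$, the weights $w_s$ are defined, and the eigenvalues of $G_{\mathcal{AA}}$ exceed a fixed $\kappa>0$.

*The noise.* We claim that

$$W:=\delta_n^{-1}X^T(\tilde y-X\beta)\xrightarrow{d}\mathcal N(0,\sigma_*^2C). \tag{A.1}$$

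By the model equation,

$$W=\sqrt{nm}\;G\sum_sw_s\big(\beta(t_s)-\beta\big)+\delta_n^{-1}\sum_sw_sX^T\varepsilon(t_s).$$

The weights are nonnegative, sum to one, are symmetric in $s$ and vanish for $|t_s-t_0|>h$. In a Taylor expansion of the first sum, the linear terms therefore cancel, and each coordinate is at most $Mh^2/2$ in absolute value. The first term of $W$ is thus $O(\sqrt{nNh^5})=o(1)$.

For fixed $u\in\mathbb R^p$, the inner product of $u$ with the second term is $\sum_{s,i}c_{si}\,\varepsilon_i(t_s)$, where $c_{si}=\delta_n^{-1}w_s(Xu)_i$. The Riemann sums $m^{-1}\sum_sK(s/m)$ and $m^{-1}\sum_sK^2(s/m)$ tend to $1$ and $\int K^2$, and $K$ is bounded. Hence

$$\sum_{s,i}c_{si}^2=m\sum_sw_s^2\;u^TGu\to u^TCu\int K^2,\qquad c_*^2:=\max_{s,i}c_{si}^2\le m\max_sw_s^2\;u^TGu=O(1/m).$$

Let $\xi$ have the distribution of the errors. For each $\eta>0$, the Lindeberg sum satisfies

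$$\sum_{s,i}\mathbb E\big[c_{si}^2\xi^2\,1_{[|c_{si}\xi|>\eta]}\big]\le\mathbb E\big[\xi^2\,1_{[c_*|\xi|>\eta]}\big]\sum_{s,i}c_{si}^2\to0$$

by dominated convergence. Lindeberg's theorem states that a sum of independent centered variables is asymptotically $\mathcal N(0,V)$ if its variance tends to $V$ and all its Lindeberg sums tend to zero. Together with the Cramér–Wold device, this proves (A.1).

*Condition (2.2).* For $j\in\mathcal A$ we have $\hat\tau_j\to1/|\beta_j|$ in probability. So these weights are finite with probability tending to one, and by the Cauchy–Schwarz inequality, every $v$ which vanishes outside $\mathcal A$ satisfies

$$J(v)\le\rho_n\|v\|_2,\qquad\text{where }\rho_n=\lambda_n\|\hat\tau_{\mathcal A}\|_2=O_P(\lambda_n). \tag{A.2}$$

Let $j\notin\mathcal A$. The vector $(Lx_j)_{\mathcal A}=(G_{\mathcal{AA}})^{-1}G_{\mathcal Aj}$ is bounded, and $R=(I-P)(\tilde y-X\beta)$. By (A.2) and (A.1),

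$$J(Lx_j)=o_P(\delta_n),\qquad x_j^TR=\delta_n\big(W_j-(Lx_j)^TW\big)=O_P(\delta_n).$$

On the other hand, $a_n\hat\beta_{init,j}=O_P(1)$, so that

$$\frac{\lambda_n\hat\tau_j}{\delta_n}=\frac{\lambda_na_n/\delta_n}{a_n|\hat\beta_{init,j}|}\to\infty\quad\text{in probability.}$$

As $p$ is fixed, the hypotheses of Proposition 2.1 hold with probability tending to one.

*Conclusion.* On that event, $\hat{\mathcal A}_n\subseteq\mathcal A$, and (2.3) and (A.2) give $n\kappa\|\hat\beta-b\|_2^2\le\rho_n\|\hat\beta-b\|_2$. Therefore

$$\|\hat\beta-b\|_2=O_P(\lambda_n/n)=o_P\big((nm)^{-1/2}\big).$$

By the definition of $b$, (A.1) and Slutsky's lemma,

$$\sqrt{nm}\,(\hat\beta_{\mathcal A}-\beta_{\mathcal A})=(G_{\mathcal{AA}})^{-1}W_{\mathcal A}+o_P(1)\xrightarrow{d}\mathcal N\big(0,\sigma_*^2(C_{\mathcal{AA}})^{-1}\big).$$

In particular, $\hat\beta_j\to\beta_j\ne0$ in probability for $j\in\mathcal A$. So also $\mathcal A\subseteq\hat{\mathcal A}_n$ with probability tending to one.

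□
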